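\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Sym}{{\bf Sym}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bw}{{\bf w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Laminates, Compensated Integrability and the optimal {\em a priori} estimates in Gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre bounded a $(d+1)$-point correlation of the velocity of an inviscid gas in $\R^d$ by the total mass and energy. We strengthen this estimate by inserting an unbounded weight, and we find the best constant in Serre's inequality in every dimension. For $d\ge2$ we solve the general problem of which it is an instance: we compute the supremum, over flows of given mass and energy, of the space-time integral of any symmetric, continuous, non-negative function of the density and velocity at finitely many points. We also show that neither $\rho^{1+1/d}|u|^2$ nor $\rho|u|^3$ obeys an {\em a priori} bound, even for a fixed isentropic law on a fixed time interval.
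\end{abstract}

\paragraph{Keywords:} Div-free tensors, monotone maps, laminates, convex integration, gas dynamics.

\paragraph{2020 Mathematics subject classification:} 35Q31, 35B45, 49Q22, 76N15

\paragraph{Notations:} Throughout, $n=1+d$, $x=(t,y)$ and $Q_T=(0,T)\times\R^d$, with $T\le+\infty$. The canonical basis of $\R^n$ is $(e_0,\ldots,e_d)$, and a frequency is written $\xi=(\xi_0,\xi')$. The unit ball of $\R^d$ has volume $\omega_d$. The symmetric $n\times n$ matrices form the space $\Sym_n$, and the positive semi-definite ones the cone $\Sym_n^+$. We use the block notations
$$A=\begin{pmatrix}\rho&m^T\\ m&B\end{pmatrix},\qquad J=\begin{pmatrix}0&0\\0&I_d\end{pmatrix},\qquad U(v)=\binom1v,$$
and $z^{\otimes2}=z\otimes z=zz^T$. The operator $\Div$ acts row by row, and $\|\cdot\|_{\mathcal M}$ is the total variation of a measure. Finally,
$$\kappa_d:=\omega_d^{-\frac1d}\sqrt{\frac8{d(d+2)}}\,.$$

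\section{Introduction}

An inviscid gas with density $\rho\ge0$, velocity $u$, pressure $p\ge0$ and specific internal energy $e\ge0$ has the mass-momentum tensor $A=\rho\,U(u)^{\otimes2}+pJ$. We work in the class of flows considered in \cite{Ser_mix}, where no equation of state is prescribed.

\begin{defin}
A flow in $Q_T$, with initial mass $M\in(0,\infty)$ and initial energy $E_0<\infty$, is {\em admissible} if $A$ is integrable over $Q_\tau$ for every $\tau<T$, if $\Div A=0$ holds weakly with the given initial data, and if for almost every $t$
$$\int_{\R^d}\rho\,dy=M,\qquad\int_{\R^d}\Big(\frac12\rho|u|^2+\rho e\Big)dy\le E_0.$$
\end{defin}

Serre's Compensated Integrability \cite{Ser_DPT,Ser_JMPA} is the sharp inequality
\begin{equation}\label{eq:CI}
\int_{\R^n}(\det A)^{\frac1{n-1}}dx\le(n^n\omega_n)^{-\frac1{n-1}}\|\Div A\|_{\mathcal M}^{\frac n{n-1}}.
\end{equation}
It holds for positive semi-definite tensors that are Div-BV, meaning that $A$ and $\Div A$ are finite measures. To state its consequences for gases, let $h_j\in\R^d$ be constant shifts, write $f_j(t,y)=f(t,y+h_j)$ for $f=\rho,u,p$, and set $\Cor(u_0,\ldots,u_d)=\det(U(u_0),\ldots,U(u_d))$.

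\begin{thm}[Serre \cite{Ser_DPT,Ser_mix}]\label{th:Serre}
There are constants $k_d,K_d$ such that every admissible flow satisfies
\begin{align}
\int_{Q_T}\rho^{\frac1d}p\,dx&\le k_dM^{\frac1d}\sqrt{ME_0},\label{eq:Sp}\\
\sup_{h_0,\ldots,h_d}\int_{Q_T}\Big(\rho_0\cdots\rho_d\,\Cor(u_0,\ldots,u_d)^2\Big)^{\frac1d}dx&\le K_dM^{\frac1d}\sqrt{ME_0}.\label{eq:Su}
\end{align}
\end{thm}

The velocity estimate (\ref{eq:Su}) is the main result of \cite{Ser_mix}. It is offered there in place of a bound for $\rho^{1+1/d}|u|^2$, which dimensional analysis suggests, and Serre notes that it leaves the cubic energy flux uncontrolled. The theory also has versions with time weights \cite{Ser_proj} and in bounded domains \cite{Ser_bdd}. As far as we know, (\ref{eq:Su}) has not been improved, the best constants were not known, and it was not known which other functions of the velocity can be estimated. We address these three points.

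\bigskip

Take any number $N\ge1$ of shifts $h_1,\ldots,h_N$. Let $\bar\rho,\bar m,\bar p$ be the arithmetic means of the $\rho_j$, $\rho_ju_j$, $p_j$, and define
\begin{align*}
\Delta&:=\det\Big(\frac1N\sum_{j=1}^N\rho_jU(u_j)^{\otimes2}\Big)\\
&=N^{-n}\sum_{j_0<\cdots<j_d}\rho_{j_0}\cdots\rho_{j_d}\Cor(u_{j_0},\ldots,u_{j_d})^2,
\end{align*}
the second equality being the Cauchy--Binet formula. A {\em profile} is a probability density $\sigma$ over $\R^d$, continuous almost everywhere, with $\mu_\sigma:=\int|z|^2\sigma\,dz<\infty$.

\begin{thm}\label{th:est}
Consider an admissible flow, $N$ shifts and a profile $\sigma$. Let $Z(t,\cdot)$ be the gradient of a convex function that pushes $\bar\rho(t,\cdot)/M$ forward to $\sigma$. Then
\begin{equation}\label{eq:est}
\int_{Q_T}\frac{\Delta^{\frac1d}+\bar\rho^{\frac1d}\bar p}{\sigma(Z)^{\frac1d}}\,dx\le\frac{M^{\frac1d}}d\left(\sqrt{2\mu_\sigma ME_0}-\int_{\R^d}(\bar m\cdot Z)(0,y)\,dy\right),
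\end{equation}
the integrand being zero where $\bar\rho=0$. In particular
\begin{equation}\label{eq:flat}
\int_{Q_T}\Big(\Delta^{\frac1d}+\bar\rho^{\frac1d}\bar p\Big)dx\le\kappa_dM^{\frac1d}\sqrt{ME_0}.
\end{equation}
For $N=1$ and every radially non-increasing $\sigma$, equality in (\ref{eq:est}) is achieved by flows of a perfect gas with any adiabatic constant $\gamma>1$.
\end{thm}

The right-hand side of (\ref{eq:est}) is at most $C(\sigma)M^{1/d}\sqrt{ME_0}$. Thus (\ref{eq:est}) contains both (\ref{eq:Sp}) and (\ref{eq:Su}), with an additional weight. For example, take $\sigma=c(1+|z|)^{-d-\beta}$ with $\beta>2$. The weight is then bounded below. Moreover, at each time and for each $\theta\in(0,1)$, it exceeds a constant times $\theta^{-1/d-1/\beta}$ on a set that carries the fraction $\theta$ of the mass.

Our main result is that (\ref{eq:flat}) implies, with its best constant, every estimate of finitely many densities and velocities by $M$ and $E_0$ alone. Call a flow {\em conservative, with constant $a\ge0$}, if it is admissible, bounded and of bounded support, if $p=a\rho^{1+2/d}$ and $\rho e=\frac d2p$, and if
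\begin{equation}\label{eq:energy}
\partial_t\Big(\frac12\rho|u|^2+\rho e\Big)+{\rm div}_y\Big[\Big(\frac12\rho|u|^2+\rho e+p\Big)u\Big]=0.
\end{equation}
For $a>0$ this is a mono-atomic gas with constant entropy. For $a=0$ it is any perfect gas at zero temperature.

\begin{thm}\label{th:all}
Let $d\ge2$, $N\ge1$ and $M,E_0>0$. Let $F\ge0$ be a continuous symmetric function of $N$ states $(\rho_j,u_j)\in(0,\infty)\times\R^d$, extended by zero when some $\rho_j$ vanishes. Put $\|F\|:=\inf\{C\ge0\,:\,F\le C\Delta^{1/d}\}\in[0,+\infty]$. Then
\begin{equation}\label{eq:all}
\sup\int_{Q_T}F(\rho_1,u_1,\ldots,\rho_N,u_N)\,dx=\kappa_d\,\|F\|\,M^{\frac1d}\sqrt{ME_0},
\end{equation}
where the supremum runs over $T$, the shifts, and the admissible flows of mass $M$ and energy $E_0$. It is unchanged if we keep only the conservative flows with $a=0$, or only those with some $a>0$.
\end{thm}

By symmetrization, a non-symmetric $F$ is also bounded in terms of $M$ and $E_0$ if and only if $F\le C\Delta^{1/d}$ for some $C$. Hence no estimate involves fewer than $d+1$ points, and none of the exponents in the integrand of (\ref{eq:Su}) can be modified.

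\begin{cor}\label{c:best}
The best constants in Theorem \ref{th:Serre} are $k_d=\kappa_d$ and
$$K_1=2\kappa_1=\sqrt{8/3},\qquad K_d=(d+1)^{1+\frac1d}\kappa_d\quad(d\ge2).$$
For $d\ge2$, $K_d$ remains optimal among the conservative flows with any given $a\ge0$.
\end{cor}

In dimension one, the constant is half of what the general formula would give. We also find the best constant in the mixed determinant inequality of \cite{Ser_mix} when $n\ge3$, see Proposition \ref{p:mixed}.

Theorem \ref{th:all} lets $T$ and $a$ vary. One might hope to recover the one-point estimates by fixing them, but this is not possible either.

\begin{thm}\label{th:conc}
Let $d\ge2$, $a>0$ and $0<T<\infty$. There are $M,E_0,c_0>0$ and a bounded subset of $Q_T$ with the following property. For every $\Lambda>0$, some conservative flow with constant $a$, mass $M$ and energy $E_0$, supported in that set, satisfies
$$\int_{\{\rho>\Lambda,\ |u|>\Lambda\}}\rho|u|^2dx\ge c_0.$$
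In particular, the integrals of $\rho^{1+1/d}|u|^2$ and of $\rho|u|^3$ are unbounded over these flows.
\end{thm}

The flows built for Theorems \ref{th:all} and \ref{th:conc} are oscillating weak solutions. We do not know whether smooth flows obey better estimates.

\paragraph{Related methods.} Monotone maps already appear in the proof of (\ref{eq:CI}), where they act in space-time. Here we transport at fixed time, and obtain a monotone functional which plays the part of Bony's one-dimensional interaction functional \cite{Bony}. The idea of testing the momentum against a time-dependent transport field, whose monotonicity gives a sign to the inertial terms, is used by Hong, Peng \& Zhu \cite{HPZ} to estimate the pressure of a viscous gas. The lower bounds rely on laminates, as in \cite{MS}, and on the convex integration of De Lellis \& Sz\'ekelyhidi \cite{DLS}. As in Gebhard \& Kolumb\'an \cite{GK} and Markfelder \cite{Mar}, the energy flux is treated as an unknown. Limits to the integrability of determinants of abstract tensors were found by De Rosa \& Tione \cite{DRT}. What yields the exact value (\ref{eq:all}) is a pair of laminates that lose nothing in (\ref{eq:flat}), see Lemmas \ref{l:shape} and \ref{l:shuffle}.

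\paragraph{Plan of the paper.} Section \ref{s:mono} proves a monotonicity formula for positive Div-free tensors. Section \ref{s:osc} constructs oscillating tensors, applies them to mixed determinants, and turns them into flows. The statements above are proved in Section \ref{s:gas}.

\section{A monotone form of Compensated Integrability}\label{s:mono}

\subsection{Monotone maps}

We use two theorems of McCann about probability densities $f,\sigma$ over $\R^d$. First \cite{Mc95}, there is exactly one coupling of $f$ and $\sigma$ with cyclically monotone support, and it is carried by the graph of the gradient $Z=\nabla\psi$ of a convex function. No moment condition is needed. Second \cite[Theorem 4.4]{Mc97}, the Alexandrov Hessian satisfies
\begin{equation}\label{eq:MA}
\sigma(Z)\det{\rm D}^2_{ac}\psi=f\qquad f\hbox{-almost everywhere.}
\end{equation}

\begin{lem}\label{l:stab}
Let $\rho_k\to\rho$ narrowly, all being densities of mass $M$. Let $\sigma_k\to\sigma$ in $L^1$ be profiles with $\sigma_k\le2\sigma$, and let $Z_k,Z$ be the corresponding monotone maps.
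\begin{enumerate}
\item[(a)] If $m_k\to m$ as distributions, and $\int|m_k|^2/\rho_k$, $\int|m|^2/\rho$ are bounded, then $\int m_k\cdot Z_k\to\int m\cdot Z$.
\item[(b)] If $\rho_k$ is the image of $\rho$ under a map $X_k$, and $X_k\to{\rm id}$ $\rho$-a.e., then $Z_k\circ X_k\to Z$ in $L^2(\rho)$.
\item[(c)] If $\rho_k>0$ and $\rho_k\to\rho$ in $L^1$, then $Z_k\to Z$ in $\rho$-measure.
\end{enumerate}
\end{lem}

\bepr
The couplings form a tight sequence, whose limit points have cyclically monotone supports. By uniqueness they converge to the coupling defined by $Z$. Since $\sigma_k\le2\sigma$, the function $|z|^2$ is uniformly integrable. Hence, for every $\tilde Z\in C_c^\infty(\R^d;\R^d)$,
$$\int|Z_k-\tilde Z|^2\rho_k\,dy\longrightarrow\int|Z-\tilde Z|^2\rho\,dy.$$
We can choose $\tilde Z$ so that this limit is arbitrarily small. The three claims are clear when $Z_k$ and $Z$ are both replaced by $\tilde Z$. The errors are controlled by the Cauchy--Schwarz, triangle and Chebyshev inequalities, respectively.
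\enpr

The continuous dependence of the coupling also lets us choose $Z$ jointly measurable when $\rho$ depends measurably on time.

\subsection{The monotonicity formula}

\begin{thm}\label{th:mono}
Let $A:Q_T\to\Sym_n^+$ be Div-free and integrable over $Q_\tau$ for $\tau<T$, with $\int\rho\,dy\equiv M>0$. Let $Z(t,\cdot)$ be the monotone map from $\rho(t,\cdot)/M$ to a profile $\sigma$, and set $V(t)=\int m\cdot Z\,dy$. Then, for all $s<t$ outside a null set,
\begin{equation}\label{eq:mono}
\int_s^t\!\int_{\R^d}\Big(\frac{\det A}{\sigma(Z)}\Big)^{\frac1d}dx\le\frac{M^{\frac1d}}d\,\big(V(t)-V(s)\big).
\end{equation}
\end{thm}

\bepr
{\em The regular case.} Denote by $S=B-m\otimes m/\rho$ the Schur complement, so that $\det A=\rho\det S$. Assume first that $\sigma$ has bounded support and that, over a compact time interval, $A$ is smooth, $\rho>0$ and
\begin{equation}\label{eq:dom}
|A|+|\nabla_yS|\le g(y),\qquad g\in L^1(\R^d).
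\end{equation}
The field $u=m/\rho$ is smooth and $\rho|u|$ is integrable. Fix $s$. By \cite[Proposition 8.1.8]{AGS}, the flow $X_t$ of $u$, with $X_s={\rm id}$, is defined over the whole interval for almost every starting point, and pushes $\rho(s)$ to $\rho(t)$. Write $\langle\cdot\rangle$ for the integral against $\rho(s,y)dy$, and put $Y_t=Z(t,X_t)$. Then
$$V(t)=\langle\dot X_t\cdot Y_t\rangle,\qquad\ddot X_t=-(\rho^{-1}\Div_yS)(t,X_t).$$
As $t\to s$, the uniformly bounded maps $Y_t$ tend to $Y_s$ in $L^2(\rho(s))$, by Lemma \ref{l:stab}(b). Also $\ddot X_t\to\ddot X_s$ almost everywhere, and $\langle|\ddot X_t|\rangle=\|\Div_yS(t)\|_{L^1}$ is continuous by (\ref{eq:dom}). Hence $\ddot X_t\to\ddot X_s$ in $L^1(\rho(s))$.

We claim that
\begin{equation}\label{eq:pos}
\langle(X_t-X_s)\cdot(Y_t-Y_s)\rangle\ge0.
\end{equation}
Let $\psi_t^*$ be the Legendre transform of the potential at time $t$, and $\phi=\psi_t^*-\psi_s^*$, which is finite $\sigma$-a.e. From $X_t\in\partial\psi_t^*(Y_t)$ and $X_s\in\partial\psi_s^*(Y_s)$ we get
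$$(X_t-X_s)\cdot(Y_t-Y_s)\ge\phi(Y_t)-\phi(Y_s).$$
The left-hand side is integrable, and $Y_t,Y_s$ have the same law. Truncating $\phi$ and using monotone convergence, we see that the positive and negative parts of the right-hand side have the same finite integral. This proves (\ref{eq:pos}).

Insert in (\ref{eq:pos}) the two Taylor formulas
$$X_t-X_s=(t-s)\dot X_t-\int_s^t(r-s)\ddot X_r\,dr=(t-s)\dot X_s+\int_s^t(t-r)\ddot X_r\,dr.$$
The result is
$$(t-s)(V(t)-V(s))\ge\int_s^t\big\langle\ddot X_r\cdot\big((r-s)Y_t+(t-r)Y_s\big)\big\rangle dr,$$
and therefore
$$\liminf_{t\downarrow s}\frac{V(t)-V(s)}{t-s}\ge-\int\Div_yS\cdot\nabla\psi_s\,dy=\int S:{\rm D}^2\psi_s.$$
The integration by parts is justified by a cut-off, since $S$ is integrable and $\nabla\psi_s$ is bounded. The singular part of ${\rm D}^2\psi_s$ gives a non-negative contribution. The arithmetic-geometric mean inequality and (\ref{eq:MA}) then yield
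$$\int S:{\rm D}^2\psi_s\ge d\int\big(\det S\,\det{\rm D}_{ac}^2\psi_s\big)^{\frac1d}dy=dM^{-\frac1d}\int\Big(\frac{\det A}{\sigma(Z)}\Big)^{\frac1d}dy.$$
By Lemma \ref{l:stab}(a), $V$ is continuous. Its lower right derivative is non-negative, so $V$ is non-decreasing and $V(t)-V(s)\ge\int_s^tV'$. This gives (\ref{eq:mono}).

\medskip

{\em The general case.} Let $A_k$ be the convolution of $A$ with a standard mollifier of width $1/k$ in time, and with the probability density $\zeta_k(y)=ck^d\exp(-\sqrt{1+k^2|y|^2})$ in space. Over a compact subinterval of $(0,T)$, and for large $k$, this tensor is smooth, positive and Div-free, with $\rho_k>0$. From $|\nabla\zeta_k|\le k\zeta_k$ and $|m|^2\le\rho\Tr B$ we infer
$$|\nabla_y\rho_k|\le k\rho_k,\qquad|\nabla_ym_k|\le Ck\sqrt{\rho_k\Tr B_k},\qquad|\nabla_yB_k|\le Ck\Tr B_k.$$
Thus $|\nabla_yS_k|\le Ck\Tr B_k$. So (\ref{eq:dom}) holds with $g$ a multiple of $\zeta_k*\int_0^\tau\Tr A\,dt$, for some $\tau<T$.

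We apply the regular case to $A_k$ and to the normalized restriction $\sigma_k$ of $\sigma$ to $\{|z|<k\}$. At every Lebesgue point of $t\mapsto A(t)\in L^1(\R^d)$ we have $A_k(t)\to A(t)$ in $L^1$. Lemma \ref{l:stab} gives $V_k(t)\to V(t)$, and $Z_k\to Z$ in $\rho(t)$-measure. For $\rho(t)$-almost every $y$, the profile is positive and continuous at $Z(t,y)$. Hence the integrands converge in $\rho(t)$-measure too. We conclude by Fatou's lemma, first in $y$ and then in time.
\enpr

\section{Oscillating tensors}\label{s:osc}

In this section $d\ge2$. To keep track of the energy, we append to a tensor a flux $q\in\R^d$. We consider fields $w=(A,q)$, with values in $W=\Sym_n\times\R^d$, that solve
\begin{equation}\label{eq:lin}
\Div A=0,\qquad\partial_t\Tr B+{\rm div}_yq=0.
\end{equation}
The symbol of this system is $\cL(\xi)w=(A\xi,\ \xi_0\Tr B+q\cdot\xi')$. We denote by $W_0$ the hyperplane $\{\rho=0\}$ of $W$. A {\em perturbation} in an open set is a smooth solution of (\ref{eq:lin}) with compact support in that set.

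\begin{lem}\label{l:wave}
Let $\xi'\ne0$ and $\cL(\xi)b=0$. Let $\chi$ be a test function, and $f$ a smooth periodic function of zero mean. There are perturbations, supported in ${\rm supp}\,\chi$, such that
$$\varphi_k(x)=\chi(x)f(k\xi\cdot x)\,b+O(1/k)$$
uniformly. If $b\in W_0$, they can be chosen with values in $W_0$.
\end{lem}

\bepr
We use a polynomial potential, as in \cite{Rai}. Regard $\cL$ as acting on $W$, or on $W_0$ in the second case. In both cases $\cL(\xi)$ is onto when $\xi'\neq0$, as one sees by choosing successively $m$, $B$ and $q$. Put $G=\cL\cL^T$ and ${\mathcal P}=(\det G)\,{\rm Id}-\cL^T({\rm adj}\,G)\cL$. This is a homogeneous polynomial in the frequency, of degree $r=2(d+2)$. It satisfies $\cL{\mathcal P}\equiv0$ and ${\mathcal P}(\xi)b=(\det G(\xi))b$, with $\det G(\xi)>0$. Let $\tilde f$ be periodic with $\tilde f^{(r)}=f$, and take
$$\varphi_k=\frac1{k^r\det G(\xi)}\,{\mathcal P}(\partial)\big[\chi\,\tilde f(k\xi\cdot x)\,b\big].$$
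\enpr

\subsection{Two laminates}

Two $N$-tuples ${\bf A}^\pm\in(\Sym_n)^N$ are {\em compatible} if there is a $\xi$ with $\xi'\ne0$ such that $(A_j^+-A_j^-)\xi=0$ for all $j$. A {\em laminate} is a probability measure obtained from a Dirac mass by finitely many splittings. Each splitting replaces an atom by two compatible ones, keeping its mass and its barycentre.

\begin{lem}\label{l:lam}
Let $\nu$ be a laminate with barycentre $\bf A$, let $\mathcal S$ be a set of atoms of $\nu$, $\cQ$ an open cube and $\epsilon>0$. There are $N$ perturbations in $\cQ$ whose tensor parts $\Phi=(\Phi_1,\ldots,\Phi_N)$ have the following properties. Everywhere, ${\bf A}+\Phi$ lies within $\epsilon$ of the convex hull of ${\rm supp}\,\nu$. On a set of measure at least $(1-\epsilon)\nu({\mathcal S})|\cQ|$, it lies within $\epsilon$ of $\mathcal S$.
\end{lem}

\bepr
We argue by induction on the number of splittings. The first splitting gives $\nu=\theta\nu^++(1-\theta)\nu^-$, with compatible barycentres ${\bf A}^\pm$. Since $\xi'\ne0$, each $A_j^+-A_j^-$ can be completed by some $q_j$ into an element of $\ker\cL(\xi)$. Apply Lemma \ref{l:wave} to these $N$ elements, with the same $\chi$, $f$ and $k$. We take $0\le\chi\le1$, equal to $1$ on most of $\cQ$. We take $f$ with values in $[-\theta,1-\theta]$, equal to one of the end points on most of its period.

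Up to $O(1/k)$, the field ${\bf A}+\Phi$ then stays in the segment $[{\bf A}^-,{\bf A}^+]$. Up to the same error, it equals ${\bf A}^+$ and ${\bf A}^-$ on open sets of measures close to $\theta|\cQ|$ and $(1-\theta)|\cQ|$. Fill most of these sets with finitely many disjoint cubes, and add there the perturbations associated with $\nu^\pm$, with a smaller tolerance.
\enpr

The first laminate gives a matrix any prescribed shape, without lowering the mean value of $\det^{1/d}$.

\begin{lem}\label{l:shape}
Let $A,A^*$ be positive definite, with non-proportional first columns. For $\lambda\ge\lambda_0$, there is a laminate on $\Sym_n^+$ with barycentre $A$, which gives to $\lambda A^*$ a mass at least $(\det A/\det(\lambda A^*))^{1/d}$. For fixed $A^*$, the threshold $\lambda_0$ is uniform when $A$ stays in a compact set of positive definite matrices.
\end{lem}

\bepr
By simultaneous diagonalization, $A=\sum_{i=1}^nf_i^{\otimes2}$ and $\lambda A^*=\sum_{i=1}^n\beta_if_i^{\otimes2}$ for some basis $(f_i)$. No vector of the dual basis $(\xi^i)$ is parallel to $e_0$, since otherwise $Ae_0$ and $A^*e_0$ would be proportional. Put $\Pi=(\beta_1\cdots\beta_n)^{1/d}$ and $L_i=\Pi/\beta_i$. Then
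$$\prod_iL_i=\Pi,\qquad\prod_{j\ne i}L_j=\beta_i.$$
Each $L_i$ is proportional to $\lambda^{1/d}$, hence exceeds $1$ for large $\lambda$.

We perform $n$ splittings, starting from $A$. At the $i$th one, the current matrix $\sum_jc_jf_j^{\otimes2}$ is split into
$$c_if_i^{\otimes2}+L_i\sum_{j\ne i}c_jf_j^{\otimes2}\qquad\hbox{and}\qquad c_if_i^{\otimes2},$$
with proportions $1/L_i$ and $1-1/L_i$. These two matrices are compatible through $\xi^i$, and the first becomes the current one. We end at $\lambda A^*$, with mass $1/\Pi$.
\enpr

The second laminate produces permutations, by means of random transpositions (compare with the lazy swaps of \cite{AH}).

\begin{lem}\label{l:shuffle}
Let $A_1,\ldots,A_N\in\Sym_n$ be pairwise compatible, with arithmetic mean $A^*$. Then $(A^*,\ldots,A^*)$ is the barycentre of a laminate carried by the permutations of $(A_1,\ldots,A_N)$.
\end{lem}

\bepr
To a doubly stochastic matrix $\Theta$ we associate the tuple $(\sum_i\theta_{ji}A_i)_j$. If two such matrices differ only in the columns $i$ and $k$, the components of their tuples differ by multiples of $A_i-A_k$. The tuples are then compatible.

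Let $\mathcal G$ be the smallest set that contains the permutation matrices, and contains the segment between any two of its elements that differ in at most two columns. Every element of $\mathcal G$ gives the barycentre of a laminate of the required kind. So it suffices to show that $\mathcal G$ contains the matrix whose entries all equal $1/N$.

The set $\mathcal G$ is invariant under permutations of the columns. It is therefore stable under the mixing of two columns,
$$(c_i,c_k)\mapsto(sc_i+(1-s)c_k,\ (1-s)c_i+sc_k),\qquad s\in[0,1].$$
We check by induction that finitely many mixings turn $N$ vectors into $N$ copies of their mean. We may assume that the first $N-1$ vectors equal $c$ and that the last is $c+Nb$. For $i=1,\ldots,N-1$, mix the $i$th vector with the last one so as to change $(c,\ c+(N-i+1)b)$ into $(c+b,\ c+(N-i)b)$. All the vectors end up equal to $c+b$. Applying this to the columns of $I_N$ proves the lemma.
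\enpr

\subsection{The best constant for mixed determinants}

Let $D_n$ be the symmetric $n$-linear form with $D_n(A,\ldots,A)=\det A$. The following inequality is Theorem 2.2 of \cite{Ser_mix}, with the constant that Serre's proof provides. The new point is that this constant is optimal.

\begin{prop}\label{p:mixed}
Positive semi-definite Div-BV tensors over $\R^n$ satisfy
$$\int_{\R^n}D_n(A_1,\ldots,A_n)^{\frac1{n-1}}dx\le\Big(\frac1{n!\,\omega_n}\prod_{j=1}^n\|\Div A_j\|_{\mathcal M}\Big)^{\frac1{n-1}}.$$
If $n\ge3$, the constant cannot be lowered.
\end{prop}

\bepr
For the inequality, normalize $\|\Div A_j\|_{\mathcal M}=1$, and combine (\ref{eq:CI}) with $n!D_n(A_1,\ldots,A_n)\le\det\sum_jA_j$.

For the optimality, take an orthonormal basis $(f_i)$ that does not contain $\pm e_0$. The matrices $nf_i^{\otimes2}$ have mean $I_n$ and mixed determinant $n^n/n!$. Any two of them are compatible through a third basis vector. Fill most of the unit ball with disjoint cubes, and apply Lemmas \ref{l:shuffle} and \ref{l:lam} in each cube. Let $A_j$ equal $I_n+(1-\delta)\Phi_j$ in the ball, and zero outside. For $\epsilon\ll\delta$ these tensors are positive, and $\|\Div A_j\|_{\mathcal M}=n\omega_n$. As $\delta\to0$ and the cubes exhaust the ball, the left-hand side tends to $\omega_n(n^n/n!)^{1/(n-1)}$, which is the value of the right-hand side.
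\enpr

\subsection{From tensors to flows}

Fix $a\ge0$ and $p=p(\rho)=a\rho^{1+2/d}$. Define
$$\bw(\rho,v)=\Big(\rho\,U(v)^{\otimes2}+pJ,\ \big(\rho|v|^2+(d+2)p\big)v\Big).$$
For $w=\bw(\rho,u)$, the system (\ref{eq:lin}) is the Euler system together with (\ref{eq:energy}).

Let ${\bf k}(v)=(v,v\otimes v,|v|^2v)$, and let $C_L\subset\R^d\times\Sym_d\times\R^d$ be the convex hull of $\{{\bf k}(v):|v|\le L\}$. For each fixed $\rho>0$, the map
$$\Xi(w)=\frac1\rho\Big(m,\ B-pI_d,\ q-(d+2)p\,\frac m\rho\Big)$$
is an affine bijection which sends $\bw(\rho,v)$ to ${\bf k}(v)$. The sets
$$\cU_L=\{w\in W\,:\,\rho>0,\ \Xi(w)\in{\rm int}\,C_L\}$$
are open and increase with $L$.

\begin{lem}\label{l:hull}
(i) If $\rho>0$ and $A-p(\rho)J$ is positive definite, then for every $q$ we have $(A,q)\in\cU_L$ when $L$ is large.

(ii) If $\rho>0$, $\pi>p(\rho)$ and $|v|+\sqrt{(d+2)\pi/\rho}\le L$, then
$$\Big(\rho\,U(v)^{\otimes2}+\pi J,\ \big(\rho|v|^2+(d+2)\pi\big)v\Big)\in\cU_L.$$
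\end{lem}

\bepr
(i) Consider an affine function that is non-negative at every ${\bf k}(v)$. It cannot depend on the cubic component. Integrating against Gaussian measures, we see that it is non-negative on the open set of triples $(v,P,r)$ with $P-v\otimes v$ positive definite. This open set thus lies in the closure of the convex set $\bigcup_LC_L$, hence in its interior. So $\Xi(w)$ is interior to a simplex whose vertices belong to a common $C_L$.

(ii) Here $\Xi(w)$ is the average of $\bf k$ over the ball of centre $v$ and radius $\sqrt{(d+2)(\pi-p)/\rho}$. No non-zero affine function of $\bf k$ vanishes on a ball. Therefore this point of $C_L$ belongs to no supporting hyperplane.
\enpr

\begin{prop}\label{p:ci}
Let $\Omega$ be a bounded open subset of a time strip. Let $\underline w$ be a bounded solution of (\ref{eq:lin}) in the strip, which vanishes outside $\Omega$ and is continuous from $\Omega$ into $\cU_L$. Then $\underline w$ is the weak $L^2$ limit of solutions of (\ref{eq:lin}) of the form $\bw(\underline\rho,u^k)$, with $|u^k|\le L$.
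\end{prop}

\bepr
We follow the Baire category scheme of \cite{DLS}. Let ${\mathcal X}_0$ be the set of fields $\underline w+\varphi$ that map $\Omega$ into $\cU_L$, where $\varphi$ is a $W_0$-valued perturbation in $\Omega$. It is bounded in $L^\infty$. Its weak closure $\mathcal X$ in $L^2$ is thus compact and metrizable, and consists of solutions with density $\underline\rho$. Denote by $\delta(w)$ the distance from $w$ to $\{\bw(\rho,v):|v|\le L\}$, where $\rho$ is the density of $w$.

By Carath\'eodory's theorem, a point $w\in\cU_L$ is a convex combination $\sum_{i=0}^D\lambda_i\bw(\rho,v_i)$, with $|v_i|\le L$, $D=\dim W_0$ and $\lambda_0$ the largest coefficient. For some $i\ge1$, the vector
$$b=\frac{\lambda_i}2\big(\bw(\rho,v_i)-\bw(\rho,v_0)\big)\in W_0$$
satisfies $|b|\ge\delta(w)/(2D)$. Since $\Xi(w\pm2b)\in C_L$, the segment $[w-b,w+b]$ lies in $\cU_L$. As $d\ge2$, we may pick $\xi'\ne0$ orthogonal to $v_i-v_0$. With $\xi_0=-\xi'\cdot v_0$ we have
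$$\cL(\xi)\bw(\rho,v)=(0,\ p\xi',\ -2p\xi_0)\qquad\hbox{for }v=v_0\hbox{ and }v=v_i.$$
Thus $\cL(\xi)b=0$.

Now let $w\in{\mathcal X}_0$. By continuity, the vector $b$ chosen at a point satisfies $[w(x)-b,w(x)+b]\subset\cU_L$ on all small closed balls around that point. Vitali's theorem gives finitely many disjoint such balls $O_i$, with centres $x_i$, for which $\sum|O_i|\delta(w(x_i))^2\ge\frac12\int_\Omega\delta(w)^2$. In each ball we add the waves of Lemma \ref{l:wave}, with $f=\sin$ and with $0\le\chi\le1$ equal to $1$ on the concentric ball of half radius. We obtain $w^l\in{\mathcal X}_0$ such that
\begin{equation}\label{eq:pert}
w^l\rightharpoonup w,\qquad\liminf_l\|w^l-w\|_{L^2}^2\ge c(d)\int_\Omega\delta(w)^2dx,\qquad c(d)>0.
\end{equation}

The $L^2$ norm is lower semi-continuous on $\mathcal X$, so its points of continuity are dense. Let $w$ be such a point; any sequence of $\mathcal X$ that converges weakly to $w$ converges strongly. Take $w_k\in{\mathcal X}_0$ tending to $w$. By (\ref{eq:pert}) there are $w_k'\in{\mathcal X}_0$, also tending to $w$, with $\|w_k'-w_k\|^2_{L^2}\ge c(d)\int_\Omega\delta(w_k)^2-1/k$. Hence $\delta(w)=0$ almost everywhere in $\Omega$. The solutions of the required form are therefore dense in $\mathcal X$, which contains $\underline w$.
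\enpr

\section{Applications to Gas dynamics}\label{s:gas}

\subsection{The weighted estimate}\label{ss:est}

We prove Theorem \ref{th:est} by applying Theorem \ref{th:mono} to $\bar A=\frac1N\sum_jA(t,y+h_j)$. Where $\bar\rho>0$, the Schur complement of $\bar A$ is $\Sigma+\bar pI_d$, with $\Sigma$ positive semi-definite and $\bar\rho\det\Sigma=\Delta$. Minkowski's determinant inequality gives
$$(\det\bar A)^{\frac1d}\ge\Delta^{\frac1d}+\bar\rho^{\frac1d}\bar p.$$
By convexity, $\int|\bar m|^2/\bar\rho\,dy\le2E_0$. Since $\int\bar\rho|Z|^2dy=M\mu_\sigma$, we have $|V|\le\sqrt{2\mu_\sigma ME_0}$, both at $t=0$ and for almost every $t$. The initial data are attained weakly, so Lemma \ref{l:stab}(a) shows that $V(s)\to V(0)$ as $s\to0$ outside a null set. Letting $s\to0$ and $t\to T$ in (\ref{eq:mono}) yields (\ref{eq:est}). For the uniform profile on the unit ball, $\sigma(Z)=1/\omega_d$ and $\mu_\sigma=d/(d+2)$. This gives (\ref{eq:flat}).

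\paragraph{The case of equality.} We use the classical flows with linear velocity \cite{Sed}. Given a radially non-increasing profile, set $P(z)=\int_{|z|}^\infty r\sigma(r)dr$. Then $\nabla P=-\sigma z$ and $\int P\,dz=\mu_\sigma/d$. For $\alpha=d(\gamma-1)$, let $R$ solve
$$\ddot R=\frac\alpha2R^{-1-\alpha},\qquad R(0)=1,\quad\dot R(0)=0.$$
We have $\dot R^2=1-R^{-\alpha}$, and $\dot R\to\pm1$ as $t\to\pm\infty$. Define a density, a velocity and a pressure by
\begin{equation}\label{eq:affine}
\rho=R^{-d}\sigma\Big(\frac yR\Big),\qquad u=\frac{\dot R}R\,y,\qquad\pi=\ddot RR^{1-d}P\Big(\frac yR\Big)=\frac\alpha2R^{-d\gamma}P\Big(\frac yR\Big).
\end{equation}
They satisfy the mass and momentum equations, as well as $(\partial_t+u\cdot\nabla)\pi+\gamma\pi\,{\rm div}\,u=0$. They thus form a flow of a perfect gas, with $\rho e=\pi/(\gamma-1)$, which conserves energy locally. Its mass is $1$ and its energy is $\frac12\mu_\sigma(\dot R^2+R^{-\alpha})=\frac12\mu_\sigma$.

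For this flow, $Z=y/R$ and $V=\mu_\sigma\dot R$, while $\int(\rho/\sigma(Z))^{1/d}\pi\,dy=\mu_\sigma\ddot R/d$. If we start at any time $t_0$ and take $T=\infty$, both sides of (\ref{eq:est}) equal $\mu_\sigma(1-\dot R(t_0))/d$. This ends the proof of Theorem \ref{th:est}. With the uniform profile and $t_0\to-\infty$, it also shows that $k_d=\kappa_d$ is optimal.

\subsection{Backgrounds}

Let $d\ge2$. Take in (\ref{eq:affine}) the exponent $\gamma=1+2/d$ and a profile proportional to $\min(1,k(1-|z|)_+)^d$. We may multiply $\rho$ and $\pi$ by a constant. We may also change the unit of time, through
\begin{equation}\label{eq:unit}
(\rho,u,\pi)\mapsto(\rho,\ \beta u,\ \beta^2\pi)(\beta t,y).
\end{equation}
In this way we reach any prescribed mass $M$ and energy $E_0$. A {\em background} is the restriction of such a flow $(\rho^0,u^0,\pi^0)$ to a strip $|t|<\tau$. It defines a bounded solution $w^0=(A^0,q^0)$ of (\ref{eq:lin}), of the form described in Lemma \ref{l:hull}(ii), which vanishes outside the bounded open set $\Omega=\{|t|<\tau,\ \rho^0>0\}$.

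Before rescaling, the integral of $\rho^{1/d}\pi$ over all times is $2\int\sigma^{1/d}P\,dz$. As $k\to\infty$, this number and $\mu_\sigma$ converge to their values for the uniform profile. Therefore
\begin{equation}\label{eq:back}
\sup_{k,\tau}\int_\Omega(\det A^0)^{\frac1d}dx=\kappa_dM^{\frac1d}\sqrt{ME_0}.
\end{equation}

\begin{lem}\label{l:real}
Let $\varphi$ be a perturbation in $\Omega$, and write $(A,q)=w^0+\varphi$. Assume that $\rho>0$ and that $A-a\rho^{1+2/d}J$ is positive definite in $\Omega$. Then $A$ is a weak limit of tensors of flows with the same density as $A$. Started at almost any time of $(-\tau,\tau)$, these flows are conservative with constant $a$, mass $M$ and energy $E_0$.

If $A$ is positive definite in $\Omega$, the assumption holds for all small $a\ge0$.
\end{lem}

\bepr
Since $P\le\sigma/2$, the ratio $\pi^0/\rho^0$ is bounded. We apply Lemma \ref{l:hull}(ii) outside ${\rm supp}\,\varphi$, and Lemma \ref{l:hull}(i) on this compact set. This shows that $w^0+\varphi$ maps $\Omega$ into a single $\cU_L$, so Proposition \ref{p:ci} applies. By (\ref{eq:lin}), a perturbation changes neither $\int\rho\,dy$ nor $\int\Tr B\,dy$. These identities pass to weak limits, for almost every $t$. For the flows obtained, $\frac12\Tr B$ is the energy density. We may start them at any Lebesgue point of $t\mapsto w(t)\in L^1(\R^d)$.

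For the last assertion, observe that $\sigma^{1+2/d}\le CP$, because these functions vanish on the unit sphere to orders $d+2$ and $d+1$. This settles the complement of ${\rm supp}\,\varphi$, and compactness settles the rest.
\enpr

\subsection{All the estimates of density and velocity}

We prove Theorem \ref{th:all}. The upper bound in (\ref{eq:all}) follows from (\ref{eq:flat}). For the lower bound, fix $N$ states ${\bf s}=(r_i,v_i)_{1\le i\le N}$ with $r_i>0$ and $F({\bf s})>0$. Fix also a positive number ${\mathcal I}<\kappa_dM^{1/d}\sqrt{ME_0}$. It suffices to show that the supremum is at least ${\mathcal I}F({\bf s})\Delta({\bf s})^{-1/d}$, which means $+\infty$ when $\Delta({\bf s})=0$.

Set $A_i=r_iU(v_i)^{\otimes2}$ and, for a small $\eta>0$,
$$A^*_\eta=\frac1N\sum_iA_i+\eta I_n.$$
Then $\det A_\eta^*\to\Delta({\bf s})$ as $\eta\to0$. The matrices $A_i+\eta I_n$ are pairwise compatible. Indeed, as $n\ge3$, some $\xi\ne0$ is orthogonal to both $U(v_i)$ and $U(v_j)$, and such a $\xi$ has $\xi'\ne0$.

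In a background, the set where $u^0=\sum r_iv_i/\sum r_i$ is closed and negligible. By (\ref{eq:back}), we can choose a background and a finite union ${\mathcal K}\subset\Omega$ of closed dyadic cubes, which avoids that set and satisfies $\int_{\mathcal K}(\det A^0)^{1/d}>{\mathcal I}$. For small $\eta$ and $x\in\mathcal K$, the first columns of $A^0(x)$ and $A^*_\eta$ are not proportional. The constants below depend only on $\bf s$, the background and $\mathcal K$.

\paragraph{The laminates.} Cut $\mathcal K$ into equal cubes $\cQ$, with centres $x_\cQ$, and set $A_\cQ=(1-\eta)A^0(x_\cQ)$. We take the cubes so small that
\begin{equation}\label{eq:margin}
c\eta I_n\le A^0(x)-A_\cQ\le C\eta I_n\qquad\hbox{in }\cQ.
\end{equation}
Choose $\lambda\ge1$ so large that Lemma \ref{l:shape} applies to every pair $(A_\cQ,A^*_\eta)$. We apply it to the $N$ components simultaneously. We then split the atom $(\lambda A^*_\eta,\ldots,\lambda A^*_\eta)$ by Lemma \ref{l:shuffle}. The result is a laminate on $(\Sym_n^+)^N$, with barycentre $(A_\cQ,\ldots,A_\cQ)$. It gives to the permutations of $(\lambda(A_i+\eta I_n))_i$ a total mass at least
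$$\theta_\cQ=\lambda^{-\frac nd}\Big(\frac{\det A_\cQ}{\det A^*_\eta}\Big)^{\frac1d}.$$
Lemma \ref{l:lam}, with $\epsilon\ll\eta$, realizes this laminate by perturbations $\varphi^\cQ_1,\ldots,\varphi^\cQ_N$ in the unit cube. Let $G_\cQ$ be the set where the tuple is within $\epsilon$ of one of these permutations. We have $|G_\cQ|\ge(1-\eta)\theta_\cQ$.

\paragraph{From $N$ tensors to the shifts of one tensor.} Take an integer $H\ge N/\eta$, and cut each $\cQ$ into $H^n$ equal cells, of side $\ell$. In each cell of the $i$th layer in the direction $y_1$, put a translated and dilated copy of $\varphi^\cQ_{i\bmod N}$. Let $\varphi$ be the sum of all these copies, and $A$ the tensor part of $w^0+\varphi$. By (\ref{eq:margin}) and the convexity of $\Sym_n^+$, $A$ is positive definite in $\Omega$. We choose the shifts $h_j=j\ell e_1$.

Let $G$ be the union of the copies of the sets $G_\cQ$. For small $\eta$,
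\begin{equation}\label{eq:G}
|G|\ge(1-\eta)\sum_\cQ\theta_\cQ|\cQ|\ge{\mathcal I}\,\lambda^{-\frac nd}(\det A^*_\eta)^{-\frac1d}.
\end{equation}
Select measurably one of the approximating permutations at each point of $G_\cQ$. This defines on $G$ an index $i(x)$ such that
$$A(x)=\lambda\big(A_{i(x)}+O(\eta)\big).$$
Suppose that $x\in G$ is not in the last $N$ layers of its cube; this excludes at most a fraction $\eta$ of $G$. Then the points $x+h_j$ occupy the same position in $N$ consecutive cells. They all belong to $G$, and $j\mapsto i(x+h_j)$ is a permutation.

\paragraph{The flow.} Apply Lemma \ref{l:real}, with $a=0$ or with a small $a>0$, starting the flows before the times that occur in $\mathcal K$. On $G$, their density is $\rho=\lambda(r_{i(x)}+O(\eta))$. Their velocities satisfy
$$\int_G\rho|u^k-v_{i(x)}|^2dx\le\int_G\big(\Tr B^k-2m^k\cdot v_{i(x)}+\rho|v_{i(x)}|^2\big)dx.$$
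The last integrand is linear in the tensor, and it vanishes at $A_{i(x)}$. By weak convergence, the right-hand side is $O(\lambda\eta|G|)$ for large $k$. Fix such a $k$ and write $u=u^k$. By Chebyshev's inequality, $|u-v_{i(x)}|\le\eta^{1/4}$ on $G$, outside a set of measure $O(\eta^{1/2}|G|)$.

Consequently, on a set of measure at least $(1-O(\eta^{1/2}))|G|$, the tuple $(\rho_j/\lambda,u_j)_j$ lies within $O(\eta^{1/4})$ of a permutation of $\bf s$. We finally replace the flow by
$$\Big(\frac\rho\lambda,\ u,\ \frac p\lambda\Big)(\lambda^{-\frac1d}x),$$
and multiply the shifts by $\lambda^{1/d}$. The new flow is conservative, with constant $a\lambda^{2/d}$, and it has the same mass and energy. Space-time volumes are multiplied by $\lambda^{n/d}$. By (\ref{eq:G}), and since $F$ is non-negative, symmetric and continuous, this flow satisfies
$$\int F\,dx\ge(1-o(1))\,{\mathcal I}\,F({\bf s})\,(\det A^*_\eta)^{-\frac1d}\qquad(\eta\to0).$$
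Theorem \ref{th:all} is proved.

\subsection{The best constants}

We prove Corollary \ref{c:best}; the constant $k_d$ was found in Paragraph \ref{ss:est}. For $d\ge2$, the integrand of (\ref{eq:Su}) is $n^{n/d}\Delta^{1/d}$ with $N=n$, so Theorem \ref{th:all} gives $K_d=n^{n/d}\kappa_d$. The change of unit (\ref{eq:unit}) multiplies $a$ by $\beta^2$ and both sides of (\ref{eq:Su}) by $\beta$. Thus the value of $a>0$ may be prescribed.

\paragraph{One space dimension.} Here we use Bony's functional \cite{Bony}. Mollify $A$ as in the proof of Theorem \ref{th:mono}; by convexity, this preserves the bound $\int\rho u^2dy\le2E_0$, where $u=m/\rho$. Set
$${\mathcal V}(t)=\iint{\rm sgn}(y-z)\,\rho_0(y)\rho_1(z)\big(u_0(y)-u_1(z)\big)dy\,dz.$$
The equation $\Div A=0$ gives
$${\mathcal V}'=2\int(B_0\rho_1+B_1\rho_0-2m_0m_1)\,dy\ge2\int\rho_0\rho_1(u_0-u_1)^2dy.$$
Let $v$ be the non-decreasing function on $(0,1)$ that has the same law as $u$ under $\rho\,dy/M$. Then
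$$|{\mathcal V}|\le M^2\!\int_0^1\!\!\int_0^1|v(r)-v(s)|\,dr\,ds=2M^2\!\int_0^1(2s-1)v(s)\,ds\le\frac{2M}{\sqrt3}\sqrt{2ME_0}.$$
Integrating in time, and removing the mollification by Fatou's lemma, we obtain $K_1\le\sqrt{8/3}$.

Conversely, take (\ref{eq:affine}) with the uniform profile, for which $M=1$ and $E_0=1/6$. With $h=h_1-h_0$, the integral in (\ref{eq:Su}), taken over all times, is
$$\int_\R\frac{h^2\dot R^2(2R-h)_+}{4R^4}\,dt\ \xrightarrow[h\to+\infty]{}\ \frac12\int_{1/2}^\infty\frac{2r-1}{r^4}\,dr=\frac23.$$
Since $\frac23=\sqrt{8/3}\,\sqrt{1/6}$ and the initial time is arbitrary, $K_1=\sqrt{8/3}$.

\subsection{Concentration of the kinetic energy}

There remains to prove Theorem \ref{th:conc}. By (\ref{eq:unit}) and dilations of space-time, it is enough to treat one pair $(a,T)$. Fix a background, and take $T=\tau$. Choose $a>0$ so small that $A^0$ maps $\Omega$ into
$${\mathcal C}=\{A\in\Sym_n\,:\,\rho>0,\ A-p(\rho)J\hbox{ is positive definite}\}.$$
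This set is open, and it is convex because $p$ is convex. Fix a cube $\cQ$ whose closure lies in $\Omega\cap\{|t|<\tau/4\}$, and $c>0$ such that $A^0-p(\rho^0)J\ge2cI_n$ in $\cQ$.

Let $\alpha\ge1$ and $\beta\ge c$ be parameters with $\beta\ge p(\sup\rho^0+c\alpha)$. For $\delta>0$, the matrices
$$J_\delta=(e_1+\delta e_0)^{\otimes2}+\sum_{i=2}^de_i^{\otimes2},\qquad b=c\,e_0^{\otimes2}+\beta\,e_2^{\otimes2}$$
annihilate $e_0-\delta e_1$ and $e_1$, respectively. Split $0$ into $-cJ_\delta$ and $\beta J_\delta$. Then split $\beta J_\delta$ into $\beta J_\delta-b$ and $\beta J_\delta+\alpha b$. This defines a laminate, whose last atom has mass
$$\theta=\frac c{(c+\beta)(1+\alpha)}\ge\frac c{4\alpha\beta}\,.$$

Add each of the three atoms to $A^0(x)$, for $x\in\overline\cQ$, and look at the limit case $\delta=0$. The matrix $A-p(\rho)J$ is then at least $cI_n$ for the first two atoms, and at least $A^0+\alpha b$ for the third. For small $\delta>0$, the three sums and their convex combinations thus remain in a compact subset of $\mathcal C$. Lemma \ref{l:lam}, with $\epsilon$ small, gives a perturbation in $\cQ$ for which $A=A^0+\Phi$ takes its values in $\mathcal C$. Moreover, on a set $G$ of measure at least $\theta|\cQ|/2$,
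$$c\alpha<\rho\le C\alpha,\qquad\Tr B-d\,p(\rho)>\alpha\beta,$$
where $C=\sup\rho^0+c+1$.

Apply Lemma \ref{l:real}, with an initial time in $(-3\tau/4,-\tau/4)$, so that $\cQ$ lies in the following time interval of length $T$. For a flow, $\rho|u|^2=\Tr B-d\,p(\rho)$. The density being fixed, weak convergence provides a flow with $\int_G\rho|u|^2dx\ge\alpha\beta|G|$. The part of $G$ where $|u|\le\Lambda$ contributes at most $C\alpha\Lambda^2|G|$. If we choose $\alpha\ge\Lambda/c$ and then $\beta\ge2C\Lambda^2$, we conclude that
$$\int_{\{\rho>\Lambda,\ |u|>\Lambda\}}\rho|u|^2dx\ge\frac12\,\alpha\beta|G|\ge\frac{c\,|\cQ|}{16}\,.$$
This lower bound does not depend on $\Lambda$, and Theorem \ref{th:conc} follows.

\end{document}
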